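# Which ray stabilisers have an ET0L membership problem?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bishop, D'Angeli, Matucci, Nagnibeda, Perego and Rodaro proved that, in a bounded automata group, the words fixing an eventually periodic ray form an ET0L language. We prove the converse for a large class of groups, including the Hanoi towers group and the iterated monodromy groups of all post-critically finite polynomials other than power and Chebyshev maps. In these groups the language of any other ray is not even indexed. We also show that their theorem fails for automata of linear activity, and we extend it to finitely ramified automata groups and arbitrary ω-regular conditions on rays.

## 1. Introduction

Let $C=\{0,\dots,d-1\}$ with $d\ge2$. Automorphisms of the tree $C^*$ act on the right, on vertices and on the set $C^\omega$ of rays. The *section* $g|_v$ is defined by $(vw)g=(vg)(w\,g|_v)$. An automorphism is *finite-state* if it has finitely many sections. Its *activity* is the function $n\mapsto\#\{v\in C^n:g|_v\ne1\}$. A *bounded automata group* is a group generated by finitely many finite-state automorphisms of bounded activity.

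For a group with finite symmetric generating set $X$ and a ray $\eta$, put
$$L(\eta)=\{w\in X^*:\eta w=\eta\}.$$
We call a ray *aperiodic* if it is not eventually periodic. Recall that context-free $\subset$ ET0L $\subset$ indexed.

### Previous results

The main theorem of [1] states that, for a bounded automata group and an eventually periodic ray $\eta$, both $L(\eta)$ and its complement are effectively ET0L. The grammars have a special form, called unambiguous limiting. Earlier, Bishop and Elder [2] proved that these groups have ET0L co-word problem. Related positive results concern the monadic second-order theory of their Schreier graphs [3] and the ω-regularity of their orbit relations [4].

The known lower bounds concern context-free languages. Many of the languages $L(\eta)$ are shown in [1] not to be context-free. More recently, faithful context-free actions were shown to characterise the finitely generated subgroups of Thompson's group $V$ [5, 6], and the Basilica and Hanoi towers groups were shown not to embed in $V$ [5].

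To my knowledge, only counting and complexity arguments were available to show that some $L(\eta)$ is not ET0L. These say nothing about simple rays such as $0101^201^3\cdots$, about which [1] asks for the first Grigorchuk group.

### New results

An *odometer* will mean a level-transitive finite-state automorphism with exactly one nontrivial section on each level. The adding machine is an example. A polynomial of degree $d$ is *exceptional* if it is affinely conjugate to $z^d$ or to plus or minus the Chebyshev polynomial.

**Theorem A.** *Let $G$ be a bounded automata group containing one of the following:*

1. *the iterated monodromy group of a non-exceptional post-critically finite polynomial, with its tree of preimages identified with $C^*$;*
2. *a finitely generated group that contains an odometer and is not virtually abelian;*
3. *the Hanoi towers group on three pegs, in its usual action.*

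*Then, for every ray $\eta$,*
$$L(\eta)\text{ is ET0L}\iff L(\eta)\text{ is indexed}\iff\eta\text{ is eventually periodic}.$$
*In cases 1 and 2, $L(\eta)$ is not context-free for any ray.*

The iterated monodromy group of every post-critically finite polynomial acts by bounded automata for a suitable identification of the tree [7, Chapter 6]. The exceptional polynomials give $\mathbb Z$ and $D_\infty$, in which every subgroup has context-free membership problem. So Theorem A determines, for all post-critically finite polynomials and all rays, whether $L(\eta)$ is context-free, ET0L or indexed. For example, $L(0101^201^3\cdots)$ is not indexed for the Basilica group or for $\mathrm{IMG}(z^2+i)$.

Bounded activity is the lowest level of Sidki's hierarchy of polynomial activity. The theorem of [1] fails at the next level.

**Theorem B.** *There is a group generated by two finite-state automorphisms of the ternary tree, one of bounded and one of linear activity, for which $L(0^\omega)$ is not indexed.*

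Boundedness can nevertheless be weakened in another direction. Given $E\subseteq C^*$, say that $w=x_1\cdots x_k\in X^*$ is *free at* $v$ if $vx_1\cdots x_{i-1}\notin E$ for all $1\le i\le k$. Call a finite set $X$ of finite-state automorphisms *finitely ramified* if there are

- a nonempty prefix-closed regular set $E$ with boundedly many words of each length, and
- a finite set $K$ of finite-state automorphisms,

such that $w|_v\in K$ whenever $w$ is free at $v$.

Bounded automata satisfy this with $K=\{1\}$: let $E$ consist of the root and the vertices where some generator has a nontrivial section. Section 6 gives a finitely ramified example that is not topologically conjugate to any bounded automata group.

**Theorem C.** *If $X$ is finitely ramified and $R\subseteq C^\omega\times C^\omega$ is ω-regular, then*
$$L_R=\{w\in X^*:(\xi,\xi w)\in R\text{ for some ray }\xi\}$$
*is ET0L. A grammar is computable from $X,E,K$ and a Büchi automaton for $R$.*

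For eventually periodic $\eta$, the relations $\{(\eta,\eta)\}$ and $\{\eta\}\times(C^\omega\setminus\{\eta\})$ give the two languages of [1]. The inequality relation gives the co-word problem of [2]. We do not claim that our grammars are unambiguous limiting.

The idea behind Theorem A is to use a level-transitive element to identify rays with $d$-adic integers. An indexed grammar for $L(\eta)$ yields an integer linear recurrence sequence converging to the difference between a rational point and $\eta$. Such a limit must be rational.

## 2. Preliminaries

**Lemma 2.1.**

(a) *If only finitely many infinite words can be read from the initial state of a finite partial deterministic automaton, they are all eventually periodic.*

(b) *If $g$ is finite-state of bounded activity and $\xi$ is aperiodic, then $g|_v=1$ for some prefix $v$ of $\xi$.*

*Proof.* (a) Take a prefix distinguishing one readable word from the others. After this prefix some state repeats. Repeating that cycle forever gives a readable word with the same prefix, hence the same word.

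(b) Apply (a) to the automaton of nontrivial sections of $g$. ∎

Indexed and context-free languages are closed under inverse homomorphisms and intersection with regular languages [8]. In particular, if $L(\eta)$ is indexed or context-free, the same holds for every finitely generated subgroup and every finite generating set.

A *matrix sequence* is a sequence $\lambda A^n\gamma$, where the row $\lambda$, the square matrix $A$ and the column $\gamma$ have integer entries. It is *nonnegative* if these entries can be chosen nonnegative. Both notions are preserved on passing to an arithmetic progression of indices. We use three classical facts; see [9, 10].

- **(R1)** An unbounded matrix sequence tends to infinity in absolute value along some progression. Indeed, by the Skolem–Mahler–Lech theorem there is a modulus such that, on each residue class, the sequence is eventually constant or takes each value finitely often.
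- **(R2)** A nonnegative matrix sequence tending to infinity is $\asymp n^i\rho^n$ along some progression, for some integer $i\ge0$ and real $\rho\ge1$. This follows from Perron–Frobenius theory.
- **(R3)** A finitely generated semigroup of rational matrices in which each element has finitely many distinct powers is finite (McNaughton–Zalcstein).

Write $\mathbb Z_d=\varprojlim\mathbb Z/d^n=\prod_{p\mid d}\mathbb Z_p$. An element $y\in\mathbb Z_d$ is *rational* if $qy\in\mathbb Z$ for some integer $q\neq0$. Equivalently, its base-$d$ digits are eventually periodic. A subset of $\mathbb Z_d$ *omits a block* if some finite word occurs in the digits of none of its elements. Such a set meets only $o(d^n)$ residue classes modulo $d^n$.

## 3. Recurrence sequences in indexed languages

Smith [11] proved that every infinite indexed language has an infinite subset obtained by iterating a morphism and then applying a coding. We need a variant in which a prescribed weight, possibly with mixed signs, tends to infinity.

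**Lemma 3.1.** *Let $L\subseteq\Sigma^*$ be indexed and let $\varphi:\Sigma^*\to\mathbb Z$ be a homomorphism. Suppose that $\varphi(L)$ is infinite and has density zero in $\mathbb Z$. Then there are words $w_n\in L$ such that $|\varphi(w_n)|\to\infty$ and, for each letter, its number of occurrences in $w_n$ is a nonnegative matrix sequence.*

*Proof.* Take an indexed grammar in normal form, with start symbol $A_0$. Write $A\sigma$ for a nonterminal $A$ carrying the stack $\sigma$, with the top on the left. The rules have the effects
$$A\sigma\Rightarrow(B\sigma)(B'\sigma),\qquad A\sigma\Rightarrow Bf\sigma,\qquad Af\sigma\Rightarrow B\sigma,\qquad A\sigma\Rightarrow u\in\Sigma^*.$$
A derivation remains valid if a fixed word is appended to the bottom of every stack.

*Step 1: canonical words.* Let $P(\sigma)$ be the set of nonterminals $A$ for which $A\sigma$ derives a terminal word. For a set $P$ of nonterminals, let $f\cdot P$ be the set of $A$ such that $Af\Rightarrow^*\alpha$ for some $\alpha\in(\Sigma\cup P)^*$, the nonterminals of $\alpha$ having empty stacks. Fix one such $\alpha(A,f,P)$ in each case.

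Stopping each branch of a derivation when its stack first becomes $\sigma$ shows that $P(f\sigma)=f\cdot P(\sigma)$. For $A\in P(\sigma)$ we define a terminal word $c(A\sigma)$ derived from $A\sigma$. If $\sigma$ is empty, choose any such word. Obtain $c(Af\sigma)$ from $\alpha(A,f,P(\sigma))$ by replacing each $B$ by $c(B\sigma)$.

*Step 2: canonical contexts.* Form a finite graph whose vertices are the pairs $(A,P)$ with $A\in P$. Draw an edge labelled $f$ from $(A,P)$ to $(A',f\cdot P)$ if
$$A\Rightarrow^*\beta\,(A'f)\,\beta'\quad\text{for some }\beta,\beta'\in(\Sigma\cup P)^*.$$
Call $(A,P(\varepsilon))$ *initial* if $A_0\Rightarrow^*xAy$ for some $x,y\in\Sigma^*$. Fix a witnessing derivation for each edge and each initial vertex.

A path $\pi$ from an initial vertex with labels $f_1,\dots,f_k$ ends at some $(A,P(\sigma))$, where $\sigma=f_k\cdots f_1$. Compose the witnesses and replace the side nonterminals by their canonical words. This gives terminal words $x_\pi,y_\pi$ with $A_0\Rightarrow^*x_\pi(A\sigma)y_\pi$.

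Every $A\sigma$ occurring in a complete derivation from $A_0$ arises from such a path. To see this, follow the branch from the root to that occurrence, and mark its last node of stack height $i$ for each $0\le i\le|\sigma|$. After the marked node of height $i$, the branch never touches the bottom $i$ stack symbols. Between this node and the next marked one, stop each side branch when it first reaches height $i$. This gives the required edge.

Let $L_0\subseteq L$ consist of the words $x_\pi c(A\sigma)y_\pi$ and $x_\pi c_r(A\sigma)y_\pi$. Here $c_r(A\sigma)$ is obtained by applying one rule $r$ to $A\sigma$ and then substituting canonical words, whenever this is possible.

*Step 3: $\varphi$ is unbounded on $L_0$.* Suppose that $|\varphi|\le N$ on $L_0$. Then
$$|\varphi(c_r(A\sigma))-\varphi(c(A\sigma))|\le2N$$
for every rule application in a complete derivation. Take a derivation of any $w\in L$, and substitute canonical words in each of its sentential forms. We obtain a sequence in $L$ from $c(A_0)$ to $w$ along which $\varphi$ changes by at most $2N$ at each step. Hence consecutive elements of $\varphi(L)$ differ by at most $2N$. This is impossible for an infinite set of density zero.

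*Step 4: pumping.* Attach to $\pi$ a vector listing the constant $1$ and the letter counts of $x_\pi y_\pi$, of all $c(B\sigma)$, and of all $c(B\sigma')$. Here $\sigma'$ is $\sigma$ without its top symbol, and undefined words have count zero. Extending $\pi$ by an edge multiplies this vector by a nonnegative integer matrix depending only on the edge. The letter counts of the associated words of $L_0$ are nonnegative integer linear forms in the vector. These forms, and the applicability of a rule $r$, depend only on the last edge and on $r$.

By Step 3 we can fix the initial vertex, the last edge, and the choice of a rule or of no rule, so that $\varphi$ is unbounded on the resulting words. The corresponding paths form a regular set $\Pi$. Let $F(\pi)$ be the value of $\varphi$ on the word associated with $\pi\in\Pi$, and put $F=0$ on all other sequences of edges. Then $F$ is an unbounded integer-valued rational series.

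Let $\mu$ be a minimal linear representation of $F$ over $\mathbb Q$. Each entry of $\mu(v)$ is a fixed linear combination of values $F(uvu')$, with $u,u'$ in a fixed finite set [9, Chapter 2]. If every sequence $F(uv^nu')$ were bounded, each $\mu(v)$ would have finitely many powers. Then (R3) would make $F$ bounded.

So some sequence $F(uv^nu')$ is unbounded. By (R1), it is nonzero and tends to infinity in absolute value along a progression. On that progression $uv^nu'\in\Pi$, and the associated words are as required. ∎

The next lemma uses Skolem's $p$-adic interpolation.

**Lemma 3.2.** *Let $(m_n)$ be a matrix sequence.*

(a) *If $m_n$ converges in $\mathbb Z_d$, its limit is rational.*

(b) *Let $z\in\mathbb Z_d$. If the set of limit points of $z+m_n$ omits a block, then $m_n$ converges along some progression.*

*Proof.* Write $m_n=\lambda A^n\gamma$.

(a) Factor the characteristic polynomial of $A$ as $(T-1)^eQ(T)$, with $Q=\sum q_iT^i\in\mathbb Z[T]$ and $Q(1)\ne0$. Then $u_n=\sum q_im_{n+i}$ is an integer-valued polynomial in $n$, and it converges to $Q(1)\lim m_n$. For a prime $p\mid d$ we have $u_{n+p^k}\to u_n$ in $\mathbb Z_p$ as $k\to\infty$. So $u_n$ is constant, and $Q(1)\lim m_n\in\mathbb Z$.

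(b) Choose $q\ge1$ such that $B=A^q$ is idempotent modulo $d^2$. For each prime $p\mid d$, the Fitting decomposition over $\mathbb Z_p$ splits $B$ into a part congruent to $0$ and a part congruent to the identity modulo $p^2$. On the second part, $B^n=\exp(n\log B)$. Hence
$$m_{qn}=h_p(n)+o(1)\quad\text{in }\mathbb Z_p,$$
with $h_p$ analytic on $\mathbb Z_p$. Every tail of $\mathbb N$ is dense in $\mathbb Z_d$, so the set of limit points of $m_{qn}$ is $\prod_p h_p(\mathbb Z_p)$. If every $h_p$ is constant, we are done.

Otherwise some $h_p$ has nonzero derivative somewhere, so its image contains a coset of some $p^k\mathbb Z_p$. Let $e<d$ be the part of $d$ prime to $p$, and fix $j$. For large $n$, the limit points of $z+m_{qn}$, reduced modulo $d^{n+j}$, include a whole congruence class modulo $p^ke^{n+j}$. This modulus is at most $d^n$ for large $n$. The class therefore meets every interval $[bd^n,(b+1)d^n)$ with $0\le b<d^j$. So every block of length $j$ occurs in a limit point. As $j$ was arbitrary, this contradicts the hypothesis. ∎

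## 4. Proof of Theorem A

Eventually periodic rays give ET0L languages by [1] or by Theorem C. For the negative assertions we may replace $G$ by the subgroup listed in the theorem.

### 4.1 Coordinates and displacement

Let $G$ be a bounded automata group containing a level-transitive element $t$. The map $\kappa:y\mapsto0^\omega t^y$ extends from $\mathbb Z$ to $\mathbb Z_d$. Viewed as a map on digit sequences, it is a tree automorphism.

It is finite-state. Indeed, for $0\le r<d^n$,
$$\kappa(r+d^ny)=(0^nt^r)\,(0^\omega\tau^ys),\qquad\text{where }\tau=t^{d^n}|_{0^n},\quad s=t^r|_{0^n}.$$
Both $\tau$ and $s$ are products of sections of $t$ at distinct vertices of level $n$. Only boundedly many factors are nontrivial, so $\tau$ and $s$ range over a finite set.

We identify rays with $\mathbb Z_d$ through $\kappa$. Then $t$ acts by $y\mapsto y+1$, and the eventually periodic rays are exactly the rational points. Define the *displacement* of $g\in G$ by
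$$\delta_g(y)=yg-y\in\mathbb Z_d.$$
It is computed digit by digit by a finite transducer. In particular, $\delta_g(y)\bmod d^n$ depends only on $y\bmod d^n$. Applying Lemma 2.1(b) to $gt^{-c}$ gives:

$$\text{if $y$ is irrational and }\delta_g(y)=c\in\mathbb Z,\text{ then }\delta_g=c\text{ near }y.\tag{1}$$

For $z\in\mathbb Z_d$, let $S(g,z)$ be the set of limits of convergent sequences $y_i\in z+\mathbb Z$ with $\delta_g(y_i)\in\mathbb Z$ and $|\delta_g(y_i)|\to\infty$. The function $\delta_g$ is not locally constant at any point of $S(g,z)$.

**Proposition 4.1.** *Suppose that $\delta_g$ takes infinitely many integer values on $z+\mathbb Z$ and that $S=S(g,z)$ omits a block. Then $L(z)$ is not context-free. If $L(z)$ is indexed, there is $y\in S$ such that $y-z$ and $\delta_g(y)$ are both rational.*

*Proof.* Over the alphabet $\{a^{\pm1},b^{\pm1},\#\}$, consider
$$\Lambda=\{a^m\#b^{m'}:m,m'\in\mathbb Z,\ z\,t^mgt^{-m'}=z\}.$$
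This is an inverse homomorphic image of $L(z)$ intersected with a regular language. Let $\varphi$ be the homomorphism with $\varphi(a^m\#b^{m'})=m'-m$. On $\Lambda$ it equals $\delta_g(z+m)$. So $\varphi(\Lambda)$ is the infinite set of integer values of $\delta_g$ on $z+\mathbb Z$.

Fix $n$. By compactness, all but finitely many elements of $\varphi(\Lambda)$ are congruent modulo $d^n$ to an element of $\delta_g(S)$. Since $S$ omits a block, $\delta_g(S)$ meets only $o(d^n)$ residue classes. Thus $\varphi(\Lambda)$ has density zero. By Parikh's theorem, $\Lambda$ is not context-free, and so neither is $L(z)$.

If $L(z)$ is indexed, Lemma 3.1 gives matrix sequences $m_n$ and $\varphi_n=\delta_g(z+m_n)$ with $|\varphi_n|\to\infty$. All limit points of $z+m_n$ lie in $S$. By Lemma 3.2(b), along some progression $z+m_n$ converges to a point $y\in S$. Along the same progression, $\varphi_n\to\delta_g(y)$. Apply Lemma 3.2(a) to both sequences. ∎

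We will verify the following conditions for a finite generating set, not necessarily symmetric.

- **(H1)** For each generator $x$, the function $\delta_x$ is locally constant and integer-valued on a dense open set $U_x$.
- **(H2)** If $x$ is a generator and $\delta_x(y)$ is rational but not an integer, then $y$ is rational.
- **(H3)** For some generator $x$, the function $\delta_x$ takes infinitely many values.

Call a state of the transducer for $\delta_x$ *trivial* if it outputs $0^\omega$ on every input, or $(d-1)^\omega$ on every input. Then (H1) says precisely that every reachable state can reach a trivial state.

**Proposition 4.2.** *Under (H1)–(H3), no $L(z)$ is context-free, and $L(z)$ is indexed only if $z$ is rational.*

*Proof.* Take $x$ as in (H3). By continuity and density, $\delta_x(U_x)$ is infinite. Each of these integer values is taken on a nonempty open set, hence on $z+\mathbb Z$.

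Successors of trivial states are trivial. Treating the reachable states one at a time, we therefore find a single word sending all of them to trivial states. If this word occurs in $y$, then $\delta_x$ is locally constant at $y$. So $S(x,z)$ omits a block, and Proposition 4.1 applies.

Suppose that $L(z)$ is indexed, and let $y\in S(x,z)$ be the point obtained. If $y$ were irrational, (H2) would give $\delta_x(y)\in\mathbb Z$. By (1), $\delta_x$ would then be locally constant at $y$, a contradiction. So $y$ is rational, and hence so is $z$. ∎

### 4.2 Groups containing an odometer

Let $t$ be the odometer. It permutes $C^n$ cyclically and has a nontrivial section at only one vertex of $C^n$. Hence each set $C^n\xi$ lies in a single $t$-orbit.

By Lemma 2.1(b), an element $g$ changes only finitely many letters of an aperiodic ray. So $\delta_g(y)\in\mathbb Z$ for all irrational $y$. This gives (H2), and together with (1) it gives (H1).

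If (H3) fails, continuity gives an $n$ such that every generator acts as a translation on each residue class modulo $d^n$. The same then holds for all elements of $G$, so the stabiliser of level $n$ is abelian. This contradicts the assumption that $G$ is not virtually abelian. Case 2 follows from Proposition 4.2.

### 4.3 Iterated monodromy groups

Let $f$ be a non-exceptional post-critically finite polynomial of degree $d$. We use the following results.

- The inverse Böttcher map $\Phi$, which satisfies $f(\Phi(u))=\Phi(u^d)$ for $|u|>1$, extends continuously to $|u|\ge1$. Moreover, the diameters of the lifts under $f^n$ of a fixed path avoiding the post-critical set tend uniformly to zero. Both facts follow from subhyperbolicity [12, §19].
- Since $f$ is not conjugate to plus or minus a Chebyshev polynomial, the set of $u$ on the unit circle such that $\Phi(u)=\Phi(u')$ for some other $u'$ on the circle has Lebesgue measure zero (Zdunik [13], Smirnov [14]).

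Let $D$ be the closed disc bounded by $\Phi(\{|u|=2\})$, with base point $\Phi(2)$, and let $t$ be its boundary loop. Choose generators $x_1,\dots,x_r$ with product $t$. We take each to be a simple loop around one finite post-critical point, lying in the interior of $D$ apart from the base point.

The vertices of level $n$ are the points
$$\Phi\bigl(2^{1/d^n}e^{2\pi ik/d^n}\bigr),\qquad k\in\mathbb Z/d^n,$$
on the boundary of the disc $f^{-n}(D)$. The element $t$ acts by $k\mapsto k+1$. So it is level-transitive, and $k$ agrees with the coordinate of §4.1 up to a translation.

A lift of a generator $x$ joins the vertex $y$ to the vertex $y+\delta_x(y)$ modulo $d^n$. Distinct lifts have disjoint interiors. Therefore *the chords $\{y,y+\delta_x(y)\}$ of the circle $\mathbb Z/d^n$ do not cross*.

**(H1).** Suppose that, after some input $v$, no trivial state of the transducer for $\delta_x$ can be reached. If a state had only $0^\omega$ and $(d-1)^\omega$ as outputs, its successors would be trivial. So there is $j$ such that, from every state reachable after $v$, some input of length $j$ gives an output other than $0^j$ and $(d-1)^j$.

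Consequently, for all large $n$, a proportion at least $\epsilon=d^{-|v|-j}$ of the vertices of level $n$ start a chord whose ends are at least $d^{-j}$ of a full turn apart. The accumulation points, as $n\to\infty$, of the angles of these vertices form a closed set of measure at least $\epsilon$. The lifts shrink and $\Phi$ is continuous, so each angle in this set has the same image under $\Phi$ as a different angle. This contradicts the theorem of Zdunik and Smirnov.

**(H2).** Let $c=a/q\in\mathbb Z_d$ be rational but not an integer, with $q>0$. Let $\ell$ be a residue of $c$ modulo $d^n$ of least absolute value. Then $q\ell-a$ is a nonzero multiple of $d^n$, so for large $n$,
$$d^n/(2q)\le|\ell|\le d^n/2.$$
The chords $\{y,y+\ell\}$ and $\{y',y'+\ell\}$ cross whenever the cyclic distance from $y$ to $y'$ is positive and less than $|\ell|$. Hence $\delta_x^{-1}(c)$ meets at most $2q$ residue classes modulo $d^n$ for all large $n$, and so is finite.

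This set consists of the infinite words readable by a finite automaton, which runs the transducer and compares its output with the eventually periodic digits of $c$. By Lemma 2.1(a), its elements are rational.

**(H3).** Suppose that every $\delta_{x_i}$ has finitely many values. By (H1) these are integers. Since $\delta_{gh}(y)=\delta_g(y)+\delta_h(yg)$ and Haar measure is invariant,
$$\sum_i\int\delta_{x_i}=\int\delta_t=1.$$
Choose a generator $x$ with $\int\delta_x\ne0$.

For large $n$, $\delta_x$ is a function on $\mathbb Z/d^n$. Its sum over each cycle of $x$ is a multiple of $d^n$, and for some cycle the sum is nonzero. That cycle has length at least $d^n/\max|\delta_x|$.

The length of this cycle is the local degree of $f^n$ at some point $\zeta\in\mathbb C$. Local degrees multiply along orbits. So $f$ has local degree $d$ at all but boundedly many terms of $\zeta,f(\zeta),\dots,f^{n-1}(\zeta)$. At most one point of $\mathbb C$ has local degree $d$. For large $n$ it occurs twice consecutively, so it is fixed. Then $f$ is conjugate to $z^d$, a contradiction.

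Case 1 now follows from Proposition 4.2.

### 4.4 The Hanoi towers group

Here $d=3$. The generators are the involutions $a_0,a_1,a_2$ defined by
$$(iw)a_i=i(wa_i),\qquad(jw)a_i=kw\quad\text{when }\{i,j,k\}=C.$$

On level $n\ge1$, the graph of $a_0$ and $a_1$ is a path through all vertices from $0^n$ to $1^n$, with a loop at each end. This follows by induction. The next level consists of the three copies $C^n0,\ C^n2,\ C^n1$, in this order, joined by the edges $\{1^n0,1^n2\}$ and $\{0^n2,0^n1\}$. It follows that $t=a_0a_1$ is level-transitive.

Let $\eta$ be aperiodic. Under $a_0$ and $a_1$, the rays differing from $\eta$ in finitely many letters form a two-sided infinite line with alternating labels. The $t$-orbit of $\eta$ consists of every second vertex. So for each vertex $\zeta$, exactly one of $\zeta$ and $\zeta a_0$ lies in this orbit.

The generator $a_2$ exchanges the rays $2^n0\xi$ and $2^n1\xi$. By the description above, their distance along the line lies between $3^n$ and $3^{n+1}$. Hence, for some $i,j\in\{0,1\}$, the displacement of $g=a_0^ia_2a_0^j$ takes infinitely many integer values on the $t$-orbit of $\eta$. Large values occur only for large $n$, so $S(g,\eta)=\{2^\omega a_0^i\}$.

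This is a single rational point, and in particular it omits a block. If $L(\eta)$ were indexed, Proposition 4.1 would make $\eta$ rational. This proves case 3 and completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

On $\{0,1,2\}^*$ define automorphisms $a,x,b$ by the following table.

| | image of $0w$ | image of $1w$ | image of $2w$ |
|---|---|---|---|
| $a$ | $1w$ | $0(wa)$ | $2w$ |
| $x$ | $1(wa^2)$ | $0(wx)$ | $2w$ |
| $b$ | $1w$ | $2w$ | $0(wb)$ |

Let $G=\langle x,b\rangle$. The element $b$ is the ternary adding machine and has activity $1$. The sections of $a^2$ at $0,1,2$ are $a,a,1$. It follows that $x$ is finite-state and has activity $2n$ on each level $n\ge1$.

Read a ray in $\{0,1\}^*0^\omega$ as a binary integer $y$, least significant digit first. Then $x$ acts by
$$y\mapsto y+1+2^{\nu(y+1)+2},$$
where $\nu$ is the $2$-adic valuation. For $m=\sum\epsilon_i2^i$ with $\epsilon_i\in\{0,1\}$, put
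$$F(m)=\sum\epsilon_i(2i+5)2^i.$$

We claim that $x^m$ sends $0$ to $F(m)$. Let $m\ge1$ and $k=\nu(m)$, so that $\nu(F(m))=k$. Since $\sum_{i<k}(2i+5)2^i=(2k+1)2^k-1$, we have
$$F(m)-F(m-1)=1+2^{k+2}.$$
Thus $F(m-1)+1=F(m)-2^{k+2}$ has valuation $k$. So $x$ sends $F(m-1)$ to $F(m)$, which proves the claim.

Let $M(m)$ be the integer obtained by reading the binary digits of $F(m)$ in base $3$. Then
$$L(0^\omega)\cap x^*(b^{-1})^*=\{x^mb^{-M(m)}:m\ge0\}.$$
Since $F(m)\asymp m\log m$, we have
$$M(m)\asymp(m\log m)^\theta,\qquad\theta=\log_23.$$
The values of $M$ form an infinite set of density zero, because their ternary digits are all $0$ or $1$.

Suppose that $L(0^\omega)$ is indexed. Lemma 3.1 gives nonnegative matrix sequences $m_n$ and $M(m_n)$, both tending to infinity. By (R2), along a progression,
$$m_n\asymp n^i\rho^n,\qquad M(m_n)\asymp n^j\tilde\rho^{\,n},$$
with integers $i,j\ge0$.

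If $\rho>1$, then $M(m_n)\asymp n^{(i+1)\theta}\rho^{\theta n}$. So $j=(i+1)\theta$, contradicting the irrationality of $\theta$. If $\rho=1$, then $i\ge1$ and $M(m_n)\asymp n^{i\theta}(\log n)^\theta$, which is not of the form $n^j\tilde\rho^{\,n}$. Hence $L(0^\omega)$ is not indexed. ∎

## 6. Proof of Theorem C

We use the same description of ET0L languages as [1]. A *table* substitutes a regular language for each nonterminal and fixes the terminals. There are finitely many tables, and the permitted sequences of tables form a regular language. Our construction develops the level-by-level factorisation of [1] and Bondarenko's inflation of tile graphs (see [15]).

**Marked vertices.** Write $E_n=E\cap C^n$. For $v,v'\in C^n$ put
$$P(v,v')=E_n\cup\{ex:e\in E_n,\ x\in X\}\cup\{v,v'\}.$$
These sets have bounded size. Number their elements lexicographically. The *diagram* of $(v,v')$ records

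- the numbers of $v$ and $v'$;
- the number of each $e\in E_n$ and its state in a deterministic automaton for $E$;
- the number of $ex$ and the section $x|_e$, for each $e\in E_n$ and $x\in X$.

There are finitely many diagrams. Since $E$ is prefix-closed, $P(vc,v'c')\subseteq P(v,v')\,C$ for $c,c'\in C$. Both this inclusion and the new diagram are determined by the old diagram and $(c,c')$. So a finite automaton reading $(v,v')$ computes them.

**Nonterminals.** Apart from the start symbol, the nonterminals are the triples $[p,k,q]$, where $k\in K$ and $p,q$ are numbers of marked vertices. We identify numbers with vertices at the level under consideration. The intended language of $[p,k,q]$ is
$$W(p,k,q)=\{w:w\text{ is free at }p,\ pw=q,\ w|_p=k\}.$$

A *chain* from $p_0$ to $q_s$ at level $n$ is a word
$$[p_0,k_0,q_0]\,x_1\,[p_1,k_1,q_1]\cdots x_s\,[p_s,k_s,q_s]$$
with $q_{i-1}\in E_n$ and $p_i=q_{i-1}x_i$ for $1\le i\le s$. Its *section list* is
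$$k_0,\ x_1|_{q_0},\ k_1,\ \dots,\ x_s|_{q_{s-1}},\ k_s.$$
Substituting words from the intended languages gives a word leading from $p_0$ to $q_s$, whose section at $p_0$ is the product of this list. Conversely, every word leading from one marked vertex to another arises in this way: cut it at the letters read at vertices of $E_n$.

**Descending one level.** For a diagram at level $n$ and a pair $(c,c')$, define a table as follows. Consider a nonterminal $[pb,k,qb']$ of level $n+1$, where $b,b'\in C$. Replace it by all chains from $p$ to $q$ at level $n$ such that, when the letter $b$ is carried through the section list,

1. no $x_i$ is read at a vertex of $E_{n+1}$;
2. the final letter is $b'$;
3. the sections of the list entries at the successive letters have product $k$, and all their partial products lie in $K$.

A finite automaton checks these conditions.

Substituting the intended languages of level $n$ into these chains gives exactly $W(pb,k,qb')$. Indeed, since $E$ is prefix-closed, condition 1 is equivalent to freeness at $pb$. The restriction on partial products loses nothing, because prefixes of free words are free.

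At level $0$ only the empty word is free. The final table therefore erases $[\varepsilon,1,\varepsilon]$ and rejects all other nonterminals. By induction, the descending tables associated with $(v,v')$, followed by the final table, derive exactly the intended language from each nonterminal.

**The first table.** Let $\partial E$ be the set of rays all of whose prefixes lie in $E$. It is finite, and its elements are eventually periodic by Lemma 2.1(a). Let $\Omega_0$ be the finite set of all suffixes of the rays $\xi$ and $\xi x$, for $\xi\in\partial E$ and $x\in X$. Put $\Omega=\Omega_0K\cup\Omega_0K^{-1}$. This is a finite set of eventually periodic rays, and it contains $\Omega_0$ because $1\in K$.

Let $R_{v,v'}=\{(\tau,\tau'):(v\tau,v'\tau')\in R\}$. This relation is determined by the set of states that the Büchi automaton can reach on reading $(v,v')$. The first table replaces the start symbol by the following chains from $v$ to $v'$:

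- the single nonterminals $[v,k,v']$ such that $(\tau,\tau k)\in R_{v,v'}$ for some ray $\tau$;
- the chains whose section list carries some $\tau\in\Omega$, through elements of $\Omega$ only, to a ray $\tau'$ with $(\tau,\tau')\in R_{v,v'}$.

This is a regular set, and every terminal word derived from it lies in $L_R$.

Conversely, let $(\xi,\xi w)\in R$. Choose $n$ so large that, for each prefix $w'$ of $w$, the ray $\xi w'$ either lies in $\partial E$ or has its prefix of length $n$ outside $E$. Let $v,v'$ be the prefixes of length $n$ of $\xi$ and $\xi w$, and consider the chain of $w$.

If $s=0$, the chain is of the first kind. Otherwise every $x_i$ is read at a ray of $\partial E$. The tails immediately before and after each $x_i$ then lie in $\Omega_0$. The first tail lies in $\Omega_0K^{-1}$ and the last in $\Omega_0K$. So the chain is of the second kind.

**Control.** For each pair $(v,v')$, allow its first table, then its descending tables, then the final table. Up to reversal, this sequence is produced by a finite transducer reading $(v,v')$. So the control language is regular, and the grammar generates $L_R$. All steps are effective, since the tests involving $R$ are emptiness tests for Büchi automata. ∎

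**An example beyond bounded automata.** Let $d=4$, let $t$ be the adding machine, and let $s$ exchange $0$ and $1$ in every position. Then $\{t^{\pm1},s\}$ is finitely ramified, with $E=0^*\cup3^*$ and $K=\{1,s\}$. The element $s$ has exponential activity, and its fixed set $\{2,3\}^\omega$ is uncountable with empty interior. By Lemma 2.1(b), a bounded finite-state automorphism has only countably many fixed points outside the interior of its fixed set. So this action is not topologically conjugate to that of a bounded automata group.

## 7. What remains open

The proof of Theorem A needs a level-transitive element, so it does not apply to torsion groups. In particular, the question of [1] about the ray $0101^201^3\cdots$ in the first Grigorchuk group is not settled here.
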